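\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbf R}
\def\P{\mathbf P}
\def\E{\mathbf E}
\def\OO{\mathscr O}
\def\YY{\mathscr Y}
\def\DD{\mathscr D}
\def\HH{\mathsf H}
\def\FF{\mathfrak F}

\begin{document}

\title[Killed Langevin equations with memory]{Quasi-stationarity of the generalized Langevin equation with a general memory kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the non-Markovian generalized Langevin equation, in any dimension, killed when the position leaves a bounded domain with arbitrary boundary. When the memory kernel has a finite first moment, we prove that the survival probability is asymptotically a pure exponential and that the conditioned process converges, with a rate, to a unique quasi-stationary regime. The instantaneous friction may vanish. The moment condition is sharp: for every integrable completely monotone kernel with bounded relaxation rates and infinite first moment, a constant force produces an unbounded correction to the exponential law. When such a kernel is not integrable, the exit rate no longer depends on constant forces at all.
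\end{abstract}
\maketitle

\section{Setting and main results}

\subsection{Introduction}

\subsubsection{Purpose of this work}
A system of particles coupled to a heat bath is described by the generalized Langevin equation in $\R^d$,
\begin{equation}\label{GLE}
\ddot x_t+\gamma\dot x_t+\int_0^tK(t-s)\dot x_s\,ds=b(x_t)+\xi_t,\qquad (x_0,\dot x_0)\text{ given}.
\end{equation}
Here $b$ is the force field (typically $-\nabla V$), $\gamma\ge0$ is the instantaneous friction, and $K$ is the memory kernel. The noise $\xi$ is centered, stationary and Gaussian. Its coordinates are independent, with covariance $2\gamma\delta(t-s)+K(|t-s|)$. The temperature has been scaled to $1$. Given a domain $\OO\subset\R^d$, which models a metastable state, we set
$$\tau=\inf\{t\ge0,\ x_t\notin\OO\}.$$

The analysis of accelerated dynamics algorithms \cite{LLLP} rests on one property. A process which has stayed long enough in $\OO$ should forget how it came in, and should then leave at an exponential time independent of the exit point. For a Markov process, this is convergence to a quasi-stationary distribution.

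Guillin, Lu, Nectoux and Wu \cite{GLNW} proved this property for \eqref{GLE} when $K$ is an exponential, and they point out that their proofs cover finite sums of exponentials. In that case \eqref{GLE} is a projection of a finite-dimensional diffusion. Kernels produced by the Mori--Zwanzig formalism are in general not of this form, and they often have algebraic tails. The purpose of this work is to treat \eqref{GLE} itself, and to determine how much memory quasi-stationarity can withstand.

\subsubsection{Contributions}
Three regimes appear. We indicate in parentheses what they mean when $K(t)\sim t^{-a}$.
\begin{itemize}
\item[$\mathbf 1$.] \emph{Finite first moment} ($a>2$). For every bounded domain and every smooth force, $\P(\tau>t)\sim ce^{-\Lambda t}$. The conditioned process converges to a unique quasi-stationary regime (Theorems \ref{th1} and \ref{th2}). No sign or monotonicity is assumed on $K$, and $\gamma=0$ is allowed.
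\item[$\mathbf 2$.] \emph{Integrable kernel with infinite first moment} ($1<a\le2$). The pure exponential law fails, already for a constant force. The correction to $\log\P(\tau>t)$ is of order $t^{2-a}$, or $\log t$ if $a=2$ (Theorem \ref{th3}).
\item[$\mathbf 3$.] \emph{Non-integrable kernel} ($a\le1$). The exponential rate of $\P(\tau>t)$ is the same for $b$ and for $b$ plus any constant vector (Theorem \ref{th4}).
\end{itemize}
Items $\mathbf 2$ and $\mathbf 3$ are proved for completely monotone kernels.

\subsubsection{On the approach}
A Markov state for \eqref{GLE} has to contain a function $h$, which is the force that the past will exert at future times. The semigroup has no smoothing effect in $h$. Criteria based on the strong Feller property and on a spectral gap, such as those of \cite{GLNW,GNW}, are therefore not available.

Two values of $h$ can be compared by Girsanov's formula. The difficulty is that the comparison is needed on $\{\tau>t\}$, an event of exponentially small probability, so that moment bounds on the Girsanov density are too weak. The key observation is that the equation expresses the noise through derivatives of $x$ and $b(x)$, and that $x$ is bounded on this event. After integrations by parts, the density is thus bounded \emph{pathwise and uniformly in $t$}, provided the two forces differ by an integrable function. A bounded past creates an integrable force when $K$ has a finite first moment. From this we derive a Harnack inequality, and then a renewal inequality which gives the rate of convergence.

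\subsubsection{Related results}
Quasi-stationary distributions of finite-dimensional kinetic processes are studied in \cite{GNW,LRR,BCOV,GLNW} and, with L\'evy noise, in \cite{BGNW}. Low temperature transition times of such processes are computed in \cite{LRS,WZ}. Without killing, ergodic properties of equations with memory are established in \cite{JP,Ha,GHMN,HMN}. We are not aware of an earlier convergence theorem for the conditioned solution of \eqref{GLE} outside the finite-dimensional case.

Several ideas used below have a history. The conditioned process is a one-dimensional Gibbs measure, and the first moment condition is the analogue of Ruelle's condition for lattice gases \cite{Ru} (see \cite{Wa} for transfer operators and \cite{OS} for Brownian paths). Beyond that condition, lattice models may have phase transitions \cite{Dy}. Renewal bounds for polynomially decaying interactions appear in \cite{BFG}. The decomposition according to visits to a compact set is in the spirit of \cite{CV,BCGM}. The factorization of Section \ref{s2} is Krein's \cite{Kr}, and its completely monotone version goes back to Rogers \cite{Ro}. That long memory makes a constant shift of a Gaussian process cheap is known from persistence problems \cite{DM}.

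\subsubsection{Notation}
The spectral density of $\xi$ is
$$S(\omega)=2\gamma+2\int_0^\infty K(t)\cos(\omega t)\,dt.$$
We fix a weight $\varpi$, equal either to $(1+t)^p$ with $p\ge0$ or to $e^{pt}$ with $p>0$. In the exponential case we allow ourselves to decrease $p$. Note that $\varpi(s+t)\le\varpi(s)\varpi(t)$.

Let $\mathcal A$ be the space of smooth functions $f$ on $[0,\infty)$ such that $\int_0^\infty(1+t)\varpi(t)|f^{(i)}(t)|dt<\infty$ for all $i\ge0$. Let $\mathcal A^0$ be the same space with $(1+t)\varpi(t)$ replaced by $1$. Both are stable under the convolution $f*g(t)=\int_0^tf(t-s)g(s)ds$, since $(f*g)'=f(0)g+f'*g$. We write $\theta_th=h(t+\cdot)$.

\subsection{Quasi-stationarity when the kernel has a first moment}
Our two assumptions are the following.
\medskip

\noindent\textbf{Assumption [O].} \emph{The set $\OO\subset\R^d$ is nonempty, open, connected and bounded. The field $b$ is $\mathcal C^2$, and it is bounded together with its first and second derivatives.}
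\medskip

\noindent\textbf{Assumption [K].} \emph{$K\in\mathcal A$ and $S(\omega)>0$ for all $\omega\in\R$. If $\gamma=0$, then $K'(0)<0$.}
\medskip

Only the values of $b$ in $\OO$ matter, and $b$ need not be a gradient.

\begin{thm}\label{th1}
Assume {\rm\textbf{[O]}} and {\rm\textbf{[K]}}. There exist $\Lambda>0$, $\eta>0$ and a law $\mathbf Q$ on paths such that, for every $(x_0,\dot x_0)\in\OO\times\R^d$, the solution of \eqref{GLE} satisfies the following.
\begin{enumerate}
\item[i)] As $t\to\infty$, $e^{\Lambda t}\P(\tau>t)$ converges to a limit in $(0,\infty)$.
\item[ii)] Conditionally on $\{\tau>t\}$, the law of the whole remaining trajectory $(x_{(t+s)\wedge\tau},\dot x_{(t+s)\wedge\tau})_{s\ge0}$ converges to $\mathbf Q$ in total variation.
\item[iii)] Under $\mathbf Q$, the exit time is exponential with parameter $\Lambda$. It is independent of the exit position and velocity.
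\end{enumerate}
In i) and ii), the errors are $O(1/\varpi(\eta t))$.
\end{thm}

\noindent\textbf{Comments on Theorem \ref{th1}.} Convergence holds already for $p=0$. For $K(t)=(1+t)^{-a}$ with $a>2$ and any $\gamma\ge0$, the errors are $O(t^{-p})$ for all $p<a-2$. They are exponentially small when $K$ and its derivatives decay exponentially, which includes oscillating kernels. Unlike \cite{GLNW}, we do not treat unbounded domains or singular forces.
\medskip

We now introduce the Markov process behind this result. Set $n=2$ if $\gamma>0$ and $n=3$ if $\gamma=0$. Let
$$Y_t=(x_t,\dot x_t,\dots,x_t^{(n-1)}),\qquad\YY=\OO\times\R^{(n-1)d}.$$
For $h:\R_+\to\R^d$, put
$$|h|_n(r)=\sum_{i=0}^n|h^{(i)}(r)|,\qquad\|h\|=\int_0^\infty|h|_n,\qquad\|h\|_\varpi=\int_0^\infty\varpi|h|_n,$$
and let $\HH$ be the Sobolev space $W^{n,1}(\R_+,\R^d)$ with the norm $\|\cdot\|$.

\begin{prop}\label{pr1}
Assume {\rm\textbf{[O]}} and {\rm\textbf{[K]}}. There exist real numbers $\alpha_i,\beta_i$, a number $\sigma>0$, and $k_1,k_2\in\mathcal A$ with the following property. Setting $m(r,x)=k_1(r)x+k_2(r)b(x)$, the solution of \eqref{GLE} solves
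\begin{equation}\label{E}
dx_t^{(n-1)}=\Big[\sum_{i=0}^{n-1}\alpha_ix_t^{(i)}+\sum_{i=0}^{n-2}\beta_i\frac{d^i}{dt^i}b(x_t)+h(t)+\int_0^tm(t-s,x_s)ds\Big]dt+\sigma dW_t.
\end{equation}
Here $W$ is a standard Brownian motion independent of $(Y_0,h)$, and $h$ is a Gaussian function with $\E\|h\|_\varpi<\infty$.
\end{prop}

The drift in \eqref{E} is locally Lipschitz with linear growth. Hence \eqref{E} has a unique strong solution for every deterministic $(Y_0,h)=(y,h)$. We denote the law of $Y$ by $\P_{y,h}$. By uniqueness,
$$X_t=(Y_t,\theta_th+M_t),\qquad\text{where }M_t(r)=\int_0^tm(t+r-s,x_s)ds,$$
is a Markov process. Its killed semigroup on $\DD=\YY\times\HH$ is
$$Q_tF(\mathsf x)=\E_{\mathsf x}[F(X_t)\mathbf 1_{\tau>t}].$$
A probability measure $\mu$ on $\DD$ is a \emph{quasi-stationary distribution} if $\mu Q_t=\mu(Q_t1)\,\mu$ and $\mu(Q_t1)>0$ for all $t\ge0$. Let $\FF$ be the set of Borel functions $F:\DD\to[-1,1]$ which are $1$-Lipschitz in $h$. No regularity in $y$ is required.

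\begin{thm}\label{th2}
Assume {\rm\textbf{[O]}} and {\rm\textbf{[K]}}. There exist $\Lambda,\eta,C,C_*>0$, a probability measure $\mu$ on $\DD$ and a function $\varphi:\DD\to(0,\infty)$ such that the following holds.
\begin{enumerate}
\item[i)] For all $t\ge0$, $\mu Q_t=e^{-\Lambda t}\mu$ and $Q_t\varphi=e^{-\Lambda t}\varphi$. Moreover $\mu(\varphi)=1$, $\varphi(y,h)\le Ce^{C_*\|h\|}$, and $\|h\|$ is bounded on the support of $\mu$.
\item[ii)] For every probability measure $\nu$ on $\DD$ with $\nu(e^{C_*\|h\|})<\infty$, the quantity
$$\sup_{F\in\FF}\big|e^{\Lambda t}\nu(Q_tF)-\nu(\varphi)\mu(F)\big|$$
tends to $0$ as $t\to\infty$. It is bounded by $C\,\nu\big(e^{C_*\|h\|}(1+\|h\|_\varpi)\big)/\varpi(\eta t)$.
\item[iii)] The measure $\mu$ is the only quasi-stationary distribution which integrates $e^{C_*\|h\|}$.
\end{enumerate}
\end{thm}

A past trajectory $(x_s)_{s\le0}$ in $\OO$ corresponds to $h=\int_{-\infty}^0m(\cdot-s,x_s)ds$, and these functions are bounded in $\HH$. Uniqueness therefore holds among all laws generated by pasts in $\OO$, with no condition on the velocities. Proposition \ref{pr1} is proved in Section \ref{s2}, and Theorems \ref{th1} and \ref{th2} in Section \ref{s3}.

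\subsection{Longer memory}
We now consider completely monotone kernels.
\medskip

\noindent\textbf{Assumption [CM].} \emph{$K(t)=\int e^{-ut}\rho(du)$, where $\rho$ is a nonzero finite positive measure on a bounded interval $(0,u_0]$.}
\medskip

For instance, $\rho(du)=u^{a-1}\mathbf 1_{(0,1]}du$ gives $K(t)\sim\Gamma(a)t^{-a}$. Under \textbf{[CM]}, Assumption \textbf{[K]} holds with $p=0$ as soon as $\int_0^\infty tK(t)dt<\infty$. The next result shows that this condition cannot be weakened.

\begin{thm}\label{th3}
Assume {\rm\textbf{[CM]}}, $\gamma>0$, $\int_0^\infty K<\infty$ and $\int_0^\infty tK(t)dt=\infty$. Let $d=1$, let $\OO$ be a bounded open interval containing $0$, and take $x_0=\dot x_0=0$. Let $b$ be a nonzero constant. Then there exist $\Lambda,c,C>0$ such that, for large $t$,
$$e^{-\Lambda t-C\mathsf I(t)}\le\P(\tau>t)\le e^{-\Lambda t-c\,\mathsf I(t)},\qquad\text{where }\mathsf I(t)=\int_0^\infty\min(s,t)K(s)ds.$$
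Since $\mathsf I(t)\to\infty$ and $\mathsf I(t)=o(t)$, Item i) of Theorem \ref{th1} fails for every value of the rate.
\end{thm}

\begin{thm}\label{th4}
Assume {\rm\textbf{[CM]}}, $\gamma\ge0$ and $\int_0^\infty K=\infty$. Let $\OO\subset\R^d$ be open and $b$ be Lipschitz. Then the upper and lower limits of $-t^{-1}\log\P(\tau>t)$ as $t\to\infty$ do not change when $b$ is replaced by $b+\mathsf f$, for any $\mathsf f\in\R^d$.
\end{thm}

In this last regime, the long-time exit rate is thus the same for $V$ and for $V(x)-\mathsf f\cdot x$, although these potentials have different barriers. Both theorems are proved in Section \ref{s4}. We do not know whether uniqueness of the quasi-stationary distribution can fail when the first moment is infinite.

\section{The Markovian form: proof of Proposition \ref{pr1}}\label{s2}

\subsection{On the factorization of the noise}
Set $\zeta=\xi$ if $\gamma>0$, and $\zeta=\dot\xi+\xi$ if $\gamma=0$. The coordinates of $\zeta$ have covariance $\sigma^2\delta(t)+\tilde K(|t|)$, where
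$$(\sigma^2,\tilde K)=(2\gamma,K)\ \text{ if }\gamma>0,\qquad(\sigma^2,\tilde K)=(-2K'(0),K-K'')\ \text{ if }\gamma=0.$$
The spectral density $S_\zeta$ is equal to $S$ or to $(1+\omega^2)S$. It is continuous and positive, and it tends to $\sigma^2>0$ at infinity. In the next lemma, functions on $[0,\infty)$ are extended by $0$, and $\check g(t)=g(-t)$.

\begin{lem}\label{fact}
There exist $k,g\in\mathcal A$ such that
$$(\delta-k)*(\delta+g)=\delta\qquad\text{and}\qquad\sigma^2\delta+\tilde K(|\cdot|)=\sigma^2(\delta+g)*(\delta+\check g).$$
If $\gamma>0$, $S>0$ and we only know that $K\in\mathcal A^0$, the same holds with $k,g\in\mathcal A^0$.
\end{lem}

\begin{proof}
We work in the convolution Banach algebra $\mathbf C\delta\oplus L^1(\R,(1+|t|)\varpi(|t|)dt)$, or in its unweighted version in the second case. The spectrum of an element is the closure of the range of its Fourier transform. This range is taken over $\R$, or over the strip $|\mathrm{Im}\,\omega|\le p$ for the exponential weight \cite{GRS}. After decreasing $p$ in the latter case, the spectrum of $\delta+\sigma^{-2}\tilde K(|\cdot|)$ lies in $\{\mathrm{Re}\,z>0\}$. By holomorphic functional calculus, this element is the convolution exponential of a real even function $l$ of the algebra. Set
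\begin{equation}\label{defk}
\delta+g=\exp_*(l\mathbf 1_{t>0}),\qquad\delta-k=\exp_*(-l\mathbf 1_{t>0}).
\end{equation}
Both identities of the lemma follow.

It remains to check the derivatives. Convolving the second identity with $\delta-\check k$ gives, for $t>0$,
$$\sigma^2g(t)=\tilde K(t)-\int_0^\infty\tilde K(t+s)k(s)ds.$$
The weight is nondecreasing, so $g\in\mathcal A$ (respectively $\mathcal A^0$). Since $k=g-g*k$, we have $k'=g'-g(0)k-g'*k$, and the same conclusion for $k$ follows by induction.
\end{proof}

\subsection{End of the proof}
By Lemma \ref{fact}, the formula $\sigma\dot W=(\delta-k)*\zeta$ defines a standard white noise on $\R$, and $\zeta=\sigma(\delta+g)*\dot W$. Hence $(W_t-W_0)_{t\ge0}$ is independent of the restriction of $\zeta$ to $(-\infty,0]$. For $t>0$,
\begin{equation}\label{inn}
\sigma\dot W_t=\zeta_t-\int_0^tk(t-s)\zeta_sds-\pi(t),\qquad\text{where }\pi(t)=\int_{-\infty}^0k(t-s)\zeta_sds.
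\end{equation}
On $(0,\infty)$, Equation \eqref{GLE} reads $\xi=\ddot x+\gamma\dot x+K*\dot x-b(x)$. We insert this in \eqref{inn} and use repeatedly the identity
$$f*\dot\phi\,(t)=f(0)\phi_t-f(t)\phi_0+f'*\phi\,(t),\qquad f\in\mathcal A,$$
until no derivative of $x$ or $b(x)$ is left inside a convolution. This yields \eqref{E}. The function $h-\pi$ collects the boundary terms at time $0$. It is a finite sum of elements of $\mathcal A$, each multiplied by $b(x_0)$ or by some $x_0^{(i)}$ with $i\le n-1$.

For $n=2$, the result is explicit. With $j=k'+\gamma k-K+k*K$,
\begin{equation}\label{n2}
\ddot x=(k(0)-\gamma)\dot x+j(0)x+j'*x+b(x)-k*b(x)+\big(\pi-k\dot x_0-jx_0\big)+\sigma\dot W.
\end{equation}
For $n=3$, we have $\ddot x_0=b(x_0)+\int_{-\infty}^0e^s\zeta_sds$. In both cases $(Y_0,h)$ is Gaussian and depends only on the past of $\zeta$. Finally, since $S_\zeta$ is bounded,
\begin{equation}\label{pi}
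\E|\pi^{(i)}(t)|^2\le C\int_t^\infty|k^{(i)}|^2\le C\Big(\int_t^\infty|k^{(i)}|+|k^{(i+1)}|\Big)^2.
\end{equation}
As $k\in\mathcal A$, this gives $\E\|h\|_\varpi<\infty$. \qed

\section{Finite first moment: proof of Theorems \ref{th1} and \ref{th2}}\label{s3}

Set
$$\kappa(r)=\sup_{x\in\OO}\sum_{i=0}^n|\partial_r^im(r,x)|,\qquad\bar\kappa(r)=\int_r^\infty\kappa.$$
In the proof of Theorem \ref{th2}, we use only \textbf{[O]}, the form of \eqref{E}, and the condition
\begin{equation}\label{mom}
\sum_{j\ge0}\varpi(j)\bar\kappa(j)<\infty,
\end{equation}
which follows from $k_1,k_2\in\mathcal A$. Define
$$\HH_0=\{h\in\HH,\ |h|_n\le\bar\kappa\text{ a.e.}\},\qquad\DD_0=\YY\times\HH_0.$$
The set $\HH_0$ is closed and bounded in $\HH$. On $\{\tau>t\}$ we have $|M_t|_n(r)\le\bar\kappa(r)-\bar\kappa(r+t)$. Hence \emph{the killed process does not leave $\DD_0$}. We put
$$s_t=\sup_{\mathsf x\in\DD_0}\P_{\mathsf x}(\tau>t).$$
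We fix a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and we write $\chi_j=\chi(\cdot-j)$. The constants $C,c>0$ may change from line to line. They never depend on times, initial states or test functions.

\subsection{On changing the forcing}

\begin{lem}\label{gir}
Let $y\in\YY$, $h,u\in\HH$ and $T>0$.
\begin{enumerate}
\item[a)] On $[0,T]$, the total variation distance between $\P_{y,h+u}$ and $\P_{y,h}$ is at most $C\|u\|_{L^2(0,T)}\le C\|u\|$. This also holds for $T=\infty$.
\item[b)] On $[0,T]$, the density of $\P_{y,h+u}$ with respect to $\P_{y,h}$ is
$$\exp\Big[\Phi_T(u)-\sigma^{-2}\int_0^T\big(u\cdot h+\tfrac12|u|^2\big)\Big].$$
Here $\Phi_T(u)$ is a functional of the path which is linear in $u$ and does not involve $h$. On $\{\tau>T\}$,
$$|\Phi_T(u)|\le C\|u\|\,(1+|Y_0|+|Y_T|).$$
The term $|Y_0|$ (respectively $|Y_T|$) can be dropped if $u,\dots,u^{(n-1)}$ vanish at $0$ (respectively at $T$).
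\end{enumerate}
\end{lem}

\begin{proof}
By the Cameron--Martin formula, the density is $\exp[\sigma^{-1}\int_0^Tu\cdot dW-\frac12\sigma^{-2}\int_0^T|u|^2]$. Pinsker's inequality gives a). Replacing $\sigma dW$ by its expression from \eqref{E} gives the formula in b), with
$$\sigma^2\Phi_T(u)=\int_0^Tu\cdot dx^{(n-1)}-\int_0^Tu\cdot\Big[\sum_i\alpha_ix^{(i)}+\sum_i\beta_i\frac{d^i}{dt^i}b(x)+M_t(0)\Big]dt.$$
We integrate by parts so that all time derivatives fall on $u$. On $\{\tau>T\}$, the functions $x$, $b(x)$ and $M_t(0)$ are bounded by a constant, so the integrals are at most $C\|u\|$. The boundary terms are products of some $u^{(i)}$, $i\le n-1$, with $b(x)$ or a component of $Y$. Since $\sup|u^{(i)}|\le\|u\|$ for $i\le n-1$, the bound follows.
\end{proof}

By a), there is $C$ such that
\begin{equation}\label{stab}
Q_sF\in C\FF\qquad\text{for all }F\in\FF\text{ and }s\ge0.
\end{equation}

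\subsection{On one unit of time}
Given $R>0$ and a compact set $G\subset\YY$, we say that step $i\in\{1,2,\dots\}$ is \emph{good} if
$$\tau>i,\qquad\sup_{[i-1,i]}|Y|\le R,\qquad Y_i\in G.$$
We say that it is \emph{bad} if $\tau>i$ and it is not good.

\begin{lem}\label{step}
\begin{enumerate}
\item[a)] Let $\varepsilon>0$. For a suitable $R$ and every large enough compact set $G\subset\YY$, there is $C$ such that for all $\mathsf x\in\DD_0$,
$$\P_{\mathsf x}(\text{step $1$ is bad})\le\varepsilon,\qquad\P_{\mathsf x}(\text{step $1$ is good},\,Y_1\in dy)\le C\mathbf 1_G(y)dy.$$
\item[b)] For every compact set $G\subset\YY$, there is $c_G>0$ such that for all $\mathsf x\in G\times\HH_0$,
$$\P_{\mathsf x}(\tau>1,\,Y_1\in dy)\ge c_G\mathbf 1_G(y)dy,\qquad\P_{\mathsf x}(\tau\le1)\ge c_G.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\P_y^0$ be the Gaussian law obtained by removing the drift from \eqref{E}. Under $\P^0_y$, $Y_1$ is Gaussian with a nondegenerate covariance which does not depend on $y$.

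We first compare $\P_{y,h}$ with $\P^0_y$ for $h\in\HH_0$. The drift is $\alpha_{n-1}x^{(n-1)}+U_t$, where $U$ and $\dot U$ are bounded by a constant $C_R$ on $\{\sup_{[0,1]}|Y|\le R\}$. In the Girsanov exponent, we compute $\int x^{(n-1)}\cdot dx^{(n-1)}$ by It\^o's formula and we integrate $\int U\cdot dx^{(n-1)}$ by parts. With a new constant $C_R$, this gives on $[0,1]$
\begin{equation}\label{equiv}
C_R^{-1}\le\frac{d\P_{y,h}}{d\P^0_y}\le C_R\qquad\text{on }\{\sup\nolimits_{[0,1]}|Y|\le R\}.
\end{equation}

\textbf{Proof of a).} Assume $\tau>1$, and let $J\subset[0,1]$ be an interval of length $s$. Taylor's formula, the equivalence of norms on polynomials of degree $n-1$, and the boundedness of $\OO$ give
$$\sup_J|Y|\le C\big(s^{1-n}+\mathrm{osc}_J\,x^{(n-1)}\big).$$
By \eqref{E}, $\mathrm{osc}_J\,x^{(n-1)}\le Cs(1+\sup_J|Y|)+2\sigma\sup_{[0,1]}|W|$. Choosing $s$ small, we obtain
$$\sup_{[0,1]}|Y|\le C\big(1+\sup_{[0,1]}|W|\big)\qquad\text{on }\{\tau>1\},$$
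whatever $y$ is. So we can choose $R$ such that $\P_{\mathsf x}(\tau>1,\sup_{[0,1]}|Y|>R)\le\varepsilon/2$. By \eqref{equiv}, the law of $Y_1$ restricted to $\{\sup_{[0,1]}|Y|\le R\}$ has a bounded density. It remains to take $G$ such that $\{y\in\YY\setminus G,\,|y|\le R\}$ has small Lebesgue measure.

\textbf{Proof of b).} Under $\P^0_y$ and given $Y_1=y'$, we have $x=P_{y,y'}+Z$. Here $P_{y,y'}$ is the Hermite interpolation polynomial, and $Z$ is a Gaussian bridge whose law does not depend on $(y,y')$. The support of $Z$ in $\mathcal C^{n-1}([0,1])$ is the set of functions whose derivatives of order $0,\dots,n-1$ vanish at $0$ and $1$.

Consider the probability that $P_{y,y'}+Z$ stays in $\OO$ and satisfies $\sup|Y|<R$. It is lower semicontinuous in $(y,y')$ and nondecreasing in $R$. It is positive for large $R$, because $\OO$ is open and connected, so that some smooth path in $\OO$ has the prescribed derivatives at both ends. By compactness, it is bounded below on $G\times G$ for some $R$. With \eqref{equiv}, this proves the first inequality. The second one follows from \eqref{equiv} applied to the event $\{x_1\notin\OO,\ \sup_{[0,1]}|Y|\le R\}$ with $R$ large.
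\end{proof}

Fix a closed ball $G_0\subset\YY$ with nonempty interior, and let
$$c_0=\inf_{\mathsf x\in G_0\times\HH_0}\P_{\mathsf x}(\tau>1,Y_1\in G_0)>0.$$
From now on, $\varepsilon=c_0/2$, and $R$ and $G\supset G_0$ are given by Lemma \ref{step} a).

\subsection{On the survival probability}

\begin{lem}\label{surv}
There exists $\Lambda>0$ such that $\varepsilon e^\Lambda\le1/2$ and $s_t\le Ce^{-\Lambda t}$ for all $t\ge0$. Moreover, for all $\mathsf x\in G\times\HH_0$ and all integers $i\ge1$,
\begin{equation}\label{low}
\P_{\mathsf x}(\tau>i,\,Y_i\in dy)\ge ce^{-\Lambda i}\mathbf 1_G(y)dy.
\end{equation}
\end{lem}

\begin{proof}
It is enough to consider integer times. Set $z_t=\int_G\P_{y,0}(\tau>t,Y_t\in G)dy$, so that $z_t\ge|G_0|c_0^t$. By Lemma \ref{gir} b), for $y\in G$ and $h\in\HH_0$,
\begin{equation}\label{comp}
c\,\P_{y,0}(\tau>t,Y_t\in G)\le\P_{y,h}(\tau>t,Y_t\in G)\le C\,\P_{y,0}(\tau>t,Y_t\in G).
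\end{equation}
Together with Lemma \ref{step} b), this gives
\begin{equation}\label{zz}
\P_{\mathsf x}(\tau>t+1,Y_{t+1}\in G)\ge cz_t\quad\text{on }G\times\HH_0,\qquad\text{hence }z_{s+t+1}\ge cz_sz_t.
\end{equation}
By Fekete's lemma, $\Lambda=-\lim t^{-1}\log z_t$ exists and $z_t\le Ce^{-\Lambda t}$. Since $e^{-\Lambda}\ge c_0$, we have $\varepsilon e^\Lambda\le1/2$.

We now decompose $\{\tau>t\}$ according to the first good step $i$ and the last good step $j$. By Lemma \ref{step} a) and \eqref{comp},
\begin{equation}\label{dec}
s_t\le\varepsilon^t+C\sum_{1\le i\le j\le t}\varepsilon^{i-1}z_{j-i}\,\varepsilon^{t-j}=\varepsilon^t+C\sum_{r=0}^{t-1}(r+1)\varepsilon^rz_{t-1-r}.
\end{equation}
Hence $s_t\le Ce^{-\Lambda t}$. On the other hand, $s_t$ is submultiplicative and $z_t\le|G|s_t$, so $s_t\ge e^{-\Lambda t}$. Lemma \ref{step} gives $s_2\le1-c_G/2$, and therefore $\Lambda>0$.

If $r_0$ is a large constant and $t$ is large, the term $\varepsilon^t$ and the terms $r>r_0$ in \eqref{dec} add up to at most $\frac12e^{-\Lambda t}$. Thus $z_{t-1-r}\ge ce^{-\Lambda t}$ for some $r\le r_0$. Since $z_{t+1}\ge cz_t$ by \eqref{zz}, we get $z_t\ge ce^{-\Lambda t}$ for all $t$. Then \eqref{low} follows from \eqref{zz} and Lemma \ref{step} b).
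\end{proof}

We set $\hat Q_t=e^{\Lambda t}Q_t$, so that $\hat Q_t1\le C$ on $\DD_0$.

\subsection{On the influence of the remote past}
For $u\in\HH$ and $j\in\mathbf N$, let $[u]_j=\int_j^{j+2}|u|_n$. The next lemma says that the part of the forcing which acts around time $j$ is felt only through the state at time $j+2$.

\begin{lem}\label{past}
Let $y\in\YY$, $h'\in\HH_0$, $h\in\HH$ and $u=h-h'$. There exist signed measures $(\Delta_j)_{j\ge0}$ on $\DD_0$, of total variation at most $Ce^{C\|u\|}[u]_j$, with the following property. For all $F\in\FF$ and $t\ge3$, setting $J=\lfloor t\rfloor-2$,
$$\Big|\hat Q_tF(y,h)-\hat Q_tF(y,h')-\sum_{j=0}^J\Delta_j(\hat Q_{t-j-2}F)\Big|\le Ce^{C\|u\|}\sum_{j>J}[u]_j.$$
\end{lem}

\begin{proof}
Set $h^{-1}=h'$ and $h^j=h'+\chi_ju$ for $j\ge0$. Then $h^j=h$ on $[0,j+1]$, $h^j=h'$ on $[j+2,\infty)$, and $\|h^j-h^{j-1}\|\le C[u]_j$. Define
$$\Delta_j=\hat Q_{j+2}\big((y,h^j),\cdot\big)-\hat Q_{j+2}\big((y,h^{j-1}),\cdot\big).$$
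For both forcings, $X_{j+2}=(Y_{j+2},\theta_{j+2}h'+M_{j+2})$. This is the same function of the path, and it lies in $\DD_0$ on $\{\tau>j+2\}$. By telescoping,
$$\hat Q_tF(y,h^J)-\hat Q_tF(y,h')=\sum_{j=0}^J\Delta_j(\hat Q_{t-j-2}F).$$

\textbf{Step 1: the size of $\Delta_j$.} For $j=0$, use Lemma \ref{gir} a). Let $j\ge1$. For $i\in\{j-1,j\}$, let $D_i$ be the density of $\P_{y,h^i}$ with respect to $\P_{y,h^0}$ on $[0,j+2]$. The function $w_i=h^i-h^0=(\chi_i-\chi_0)u$ vanishes with its derivatives at $0$ and at $j+2$. It also satisfies $w_i\cdot h^0\ge w_i\cdot h'$. Lemma \ref{gir} b) thus gives, on $\{\tau>j+2\}$,
$$D_i\le e^{C\|u\|},\qquad|\log D_j-\log D_{j-1}|\le C(1+\|u\|)[u]_j.$$
The Markov property at time $2$ gives $\P_{y,h^0}(\tau>j+2)\le s_j\le Ce^{-\Lambda j}$. This proves the bound on $\Delta_j$. It also shows that $\P_{y,h^j}(\tau>j+2)\le Ce^{C\|u\|}e^{-\Lambda j}$.

\textbf{Step 2: the remainder.} Let $q_j=e^{\Lambda j}\P_{y,h}(\tau>j)$. We apply the Markov property at time $j+1$ and Lemma \ref{gir} a) on $[j+1,j+2]$ to compare $h$ with $h^j$. This gives
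$$q_{j+2}\le Ce^{C\|u\|}+C[u]_{j+1}q_{j+1}.$$
Hence $\sup_jq_j\le Ce^{C\|u\|}\prod_j(1+C[u]_j)\le Ce^{C\|u\|}$, with a larger $C$. Finally, $h=h^J$ on $[0,J+1]$. By the Markov property at time $J+1$ and \eqref{stab},
$$|\hat Q_tF(y,h)-\hat Q_tF(y,h^J)|\le Cq_{J+1}\|h-h^J\|\le Ce^{C\|u\|}\sum_{j>J}[u]_j.\qedhere$$
\end{proof}

\subsection{On the Harnack inequality}
Let $\ell\ge2$ be an integer. For a bounded function $f$ on $\DD_0$, define
$$\omega_\ell(f)=\sup\big\{|f(y,h)-f(y,h')|,\ y\in\YY,\ h,h'\in\HH_0,\ |h-h'|_n\le2\bar\kappa(\cdot+\ell)\big\},$$
$$\mathsf e_\ell(f)=\big(2^{-\ell}+\bar\kappa(\ell-1)\big)\sup_{\DD_0}|f|+\omega_\ell(f).$$

\begin{lem}\label{har}
There exists $C$, independent of $\ell$, such that for every bounded Borel function $f\ge0$ on $\DD_0$,
$$\sup_{\DD_0}\hat Q_{2\ell}f\le C\inf_{G\times\HH_0}\hat Q_{2\ell}f+C\mathsf e_\ell(f).$$
\end{lem}

\begin{proof}
\textbf{Step 1.} We claim that for $y\in G$, $h,h'\in\HH_0$ and integers $t\ge\ell$,
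\begin{equation}\label{hh}
\hat Q_tf(y,h')\le C\hat Q_tf(y,h)+C\mathsf e_\ell(f).
\end{equation}
Let $\Psi=f(Y_t,\theta_th+M_t)\mathbf 1_{\tau>t}$, so that $Q_tf(y,h)=\E_{y,h}\Psi$. Since $|\theta_th-\theta_th'|_n\le2\bar\kappa(\cdot+\ell)$,
$$Q_tf(y,h')\le\E_{y,h'}\Psi+s_t\,\omega_\ell(f).$$
Set $h''=h+\chi_{t-2}(h'-h)$. It equals $h'$ on $[0,t-1]$, and $|h''-h'|\le2\bar\kappa(t-1)$ on $[t-1,t]$. By the Markov property at time $t-1$ and Lemma \ref{gir} a),
$$\E_{y,h'}\Psi\le\E_{y,h''}\Psi+C\bar\kappa(t-1)\,s_{t-1}\sup|f|.$$
Finally, $h''-h$ is bounded in $\HH$ and vanishes with its derivatives at $t$, and $y\in G$. So Lemma \ref{gir} b) gives $\E_{y,h''}\Psi\le C\E_{y,h}\Psi$. With Lemma \ref{surv}, this proves \eqref{hh}.

\textbf{Step 2.} Let $I_t=\int_G\hat Q_tf(y,0)dy$. We decompose according to the first good step among $1,\dots,\ell$. By Lemma \ref{step} a), \eqref{hh} and the inequality $\varepsilon e^\Lambda\le1/2$,
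$$\sup_{\DD_0}\hat Q_{2\ell}f\le C2^{-\ell}\sup|f|+C\sum_{i=1}^\ell2^{-i}\big(I_{2\ell-i}+\mathsf e_\ell(f)\big).$$
Now let $\mathsf x\in G\times\HH_0$ and $1\le i\le\ell$. By \eqref{low}, and then by \eqref{hh} with $h'=0$,
$$I_{2\ell-i}\le Ce^{\Lambda i}\,\E_{\mathsf x}\big[\hat Q_{2\ell-i}f(Y_i,0)\mathbf 1_{\tau>i,\,Y_i\in G}\big]\le C\hat Q_{2\ell}f(\mathsf x)+C\mathsf e_\ell(f).$$
The lemma follows from these two inequalities.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
Fix $\mathsf x_*\in G\times\HH_0$. For $j\in\mathbf N$, let $m_j=\hat Q_j(\mathsf x_*,\cdot)$ and $\nu_j=m_j/m_j(1)$. By Lemma \ref{surv},
\begin{equation}\label{mass}
c\le m_j(G\times\HH_0)\le m_j(1)\le C.
\end{equation}

\textbf{Step 1: a renewal inequality.} For $F\in\FF$ and integers $0\le t\le T$, set
$$f_t=\hat Q_t\big(F-\nu_T(F)\big),\qquad\text{so that }m_{T-t}(f_t)=0.$$
Let $A_t$ and $B_t$ be the suprema, over $F\in\FF$ and $T\ge t$, of $\sup_{\DD_0}|f_t|$ and $m_{T-t}(|f_t|)$ respectively. Both sequences are bounded. We put $A_t=1$ for $t<0$.

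If $|h-h'|_n\le2\bar\kappa(\cdot+\ell)$, then $[h-h']_j\le4\bar\kappa(j+\ell)$. Lemma \ref{past} therefore gives, for $t\ge3$,
$$\mathsf e_\ell(f_t)\le E_t:=\sum_{i\ge0}\varrho_iA_{t-i},$$
where $\varrho_0=2^{-\ell}+\bar\kappa(\ell-1)$, $\varrho_1=0$ and $\varrho_{j+2}=C\bar\kappa(j+\ell)$. By \eqref{mom}, $\sum_i\varrho_i\varpi(i)<\infty$, and $\sum_i\varrho_i\to0$ as $\ell\to\infty$.

Let $L=2\ell$ and $T\ge t+L$. Write $m=m_{T-t-L}$ and $v=m_{T-t}(|f_t|)$. The positive and negative parts $f_t^\pm$ satisfy $\mathsf e_\ell(f_t^\pm)\le E_t$ and $m(\hat Q_Lf_t^\pm)=v/2$. By Lemma \ref{har} and \eqref{mass},
$$\hat Q_Lf_t^\pm\ge cv-CE_t\qquad\text{on }G\times\HH_0.$$
Moreover, $|f_{t+L}|=\hat Q_L|f_t|-2\min(\hat Q_Lf_t^+,\hat Q_Lf_t^-)$. Integrating against $m$ gives $m(|f_{t+L}|)\le(1-c)v+CE_t$. Lemma \ref{har} applied to $|f_t|$, together with \eqref{mass}, gives $\sup_{\DD_0}|f_{t+L}|\le Cv+CE_t$. We have proved that for $t\ge3$,
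$$B_{t+L}\le(1-c)B_t+CE_t,\qquad A_{t+L}\le C(B_t+E_t),$$
where $c\in(0,1/2]$ and $C$ \emph{do not depend on $\ell$}. By iteration, for all $t\ge0$,
\begin{equation}\label{ren}
A_t\le C_\ell(1-c)^{t/L}+C\sum_{q\ge1}(1-c)^qE_{t-qL}=:C_\ell(1-c)^{t/L}+\sum_{i\ge1}\tilde\varrho_iA_{t-i}.
\end{equation}
Since $\sum_i\tilde\varrho_i\le(C/c)\sum_i\varrho_i$, we can fix $\ell$ such that $\sum_i\tilde\varrho_i\le1/2$. Then $\limsup A_t\le\frac12\limsup A_t$, so $A_t\to0$.

By dominated convergence, there is $\eta\in(0,1]$ such that $\sum_i\tilde\varrho_i\varpi(\eta i)\le3/4$ and such that $(1-c)^{t/L}\varpi(\eta t)$ is bounded. Multiplying \eqref{ren} by $\varpi(\eta t)$, we get
$$\varpi(\eta t)A_t\le C+\tfrac34\max_{0\le i<t}\varpi(\eta i)A_i.$$
Hence $A_t\le C/\varpi(\eta t)$. For real $t$, let $r(t)=\sup_{i\ge\lfloor t\rfloor}A_i$. Then $r(t)\to0$ and $r(t)\le C/\varpi(\eta t)$ for $t\ge0$. Taking $T=t$ in the definition of $A_t$, we obtain for integers $t$ and $F\in\FF$
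\begin{equation}\label{proj}
|\hat Q_tF-\nu_t(F)\hat Q_t1|\le r(t)\qquad\text{on }\DD_0.
\end{equation}

\textbf{Step 2: construction of $\mu$.} Integrating \eqref{proj} against $m_s$ gives
$$|\nu_{t+s}(F)-\nu_t(F)|\le Cr(t),\qquad s,t\in\mathbf N.$$
Thus $(\nu_t)$ is a Cauchy sequence for the bounded Lipschitz distance on the complete separable space $\R^{nd}\times\HH_0$. It converges weakly to a probability measure $\mu$. The $y$-marginals converge in total variation. They are absolutely continuous and carried by $\YY$, so the same is true of the $y$-marginal of $\mu$.

We claim that
\begin{equation}\label{numu}
|\nu_t(F)-\mu(F)|\le Cr(t)\qquad\text{for all }F\in\FF\text{ and integers }t\ge1.
\end{equation}
This is clear if $F$ is continuous. In general, extend $F$ by $0$ for $y\notin\YY$ and mollify it in $y$. The mollified functions are continuous and belong to $\FF$. For almost every $y$, they converge to $F(y,h)$ for all $h$ in a countable dense set, hence for all $h$ by the Lipschitz bound. This proves \eqref{numu}.

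By \eqref{stab}, we can let $t\to\infty$ in $\nu_{t+1}(F)=\nu_t(Q_1F)/\nu_t(Q_11)$. This gives $\mu Q_1=\mu(Q_11)\mu$. Since $\mu(G\times\HH_0)>0$ by \eqref{mass}, Lemma \ref{surv} forces $\mu(Q_11)=e^{-\Lambda}$. From \eqref{proj} and \eqref{numu}, for integers $t$,
\begin{equation}\label{proj2}
|\hat Q_tF-\mu(F)\hat Q_t1|\le Cr(t)\qquad\text{on }\DD_0.
\end{equation}
For real $s\ge0$, the measure $\mu Q_s$ is carried by $\DD_0$ and is invariant under $\hat Q_1$. Integrating \eqref{proj2} against it and letting $t\to\infty$ shows that it is a multiple of $\mu$. The factor is multiplicative and monotone in $s$. Hence $\mu Q_s=e^{-\Lambda s}\mu$.

\textbf{Step 3: construction of $\varphi$ on $\DD_0$.} By Lemma \ref{past} (or by \eqref{stab} if $s<3$), the function $\hat Q_s1-1$ is bounded and Lipschitz in $h$ on $\DD_0$, uniformly in $s\ge0$. By McShane's formula, it coincides on $\DD_0$ with an element of $C\FF$. Its $\mu$-mean is zero. So \eqref{proj2} gives $|\hat Q_{t+s}1-\hat Q_t1|\le Cr(t)$ on $\DD_0$ for integers $t$.

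Consequently, $\hat Q_t1$ converges uniformly on $\DD_0$ to a bounded function $\varphi$, and $\mu(\varphi)=1$. Writing $\hat Q_t=\hat Q_{\lfloor t\rfloor}\hat Q_{t-\lfloor t\rfloor}$ and using \eqref{stab}, we obtain for all real $t\ge0$ and $F\in\FF$
\begin{equation}\label{core}
|\hat Q_tF-\mu(F)\varphi|\le Cr(t)\qquad\text{on }\DD_0.
\end{equation}

\textbf{Step 4: general initial states.} For $(y,h)\in\DD$, apply Lemma \ref{past} with $h'=0$ and set
$$\varphi(y,h)=\varphi(y,0)+\sum_{j\ge0}\Delta_j(\varphi).$$
For a suitable $C_*$, we have $|\varphi(y,h)|\le Ce^{C_*\|h\|}$. By \eqref{core}, for $t\ge3$,
$$|\hat Q_tF(y,h)-\mu(F)\varphi(y,h)|\le Ce^{C\|h\|}\Big(r(t)+\sum_{j\le J}[h]_j\,r(t-j-2)+\sum_{j>J}[h]_j\Big).$$
The right-hand side tends to $0$, so the two definitions of $\varphi$ agree on $\DD_0$. After increasing $C_*$, the right-hand side is bounded by $Ce^{C_*\|h\|}$. By submultiplicativity of $\varpi$, it is also bounded by $Ce^{C_*\|h\|}(1+\|h\|_\varpi)/\varpi(\eta t)$. Times $t<3$ only affect the constants. Item ii) follows by dominated convergence. So does $\hat Q_t\varphi=\varphi$, because $\|\theta_th+M_t\|\le\|h\|+C$ on $\{\tau>t\}$.

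Let us check that $\varphi>0$. By Lemma \ref{gir} b),
$$\P_{y,h}(\tau>t,Y_t\in G)\ge c(y,h)\,\P_{y,0}(\tau>t,Y_t\in G)\qquad\text{with }c(y,h)>0.$$
For integers $t\ge2$, the last probability is at least $c(y)e^{-\Lambda t}$ with $c(y)>0$. This follows from Lemma \ref{step} b), applied to $G\cup\{y\}$, and from \eqref{low}. Hence $\varphi(y,h)>0$, and i) is proved.

Finally, let $\nu$ be a quasi-stationary distribution which integrates $e^{C_*\|h\|}$. By ii), $\nu(F)=\nu(\hat Q_tF)/\nu(\hat Q_t1)\to\mu(F)$ for all $F\in\FF$. Thus $\nu=\mu$, which is iii). \qed

\subsection{Proof of Theorem \ref{th1}}
Let $\nu$ be the law of $(Y_0,h)$ in Proposition \ref{pr1}. By Fernique's theorem, $\nu(e^{C_*\|h\|}(1+\|h\|_\varpi))<\infty$. Theorem \ref{th2} with $F=1$ gives i), with limit $\nu(\varphi)$.

Let $\mathbf Q$ be the law of the stopped trajectory under $\P_\mu$. If $\Psi$ is a functional of this trajectory with $|\Psi|\le1$, then $F(\mathsf x)=\E_{\mathsf x}\Psi$ belongs to $C\FF$, by Lemma \ref{gir} a) with $T=\infty$. The conditional expectation of $\Psi$, evaluated on the trajectory after time $t$, is $\nu(Q_tF)/\nu(Q_t1)$. Theorem \ref{th2} then gives ii), with the stated rate.

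Finally, for every Borel set $\mathcal B$, the relation $\mu Q_t=e^{-\Lambda t}\mu$ gives
$$\P_\mu(\tau>t,\,Y_\tau\in\mathcal B)=e^{-\Lambda t}\,\P_\mu(Y_\tau\in\mathcal B).$$
This is iii). \qed

\section{Longer memory: proof of Theorems \ref{th3} and \ref{th4}}\label{s4}

\subsection{On the kernel $k$ in the completely monotone case}
We place ourselves in the setting of Theorem \ref{th3}. Then $K\in\mathcal A^0$, so Lemma \ref{fact} applies and \eqref{n2} holds with $k,j\in\mathcal A^0$. Set
$$\bar k(t)=\int_t^\infty k,\qquad I(t)=\int_0^t\bar k=\int_0^\infty\min(s,t)k(s)ds.$$

\begin{lem}\label{cm}
The function $k$ is completely monotone, and $w_\infty:=1-\int_0^\infty k>0$. Moreover, $c\,\mathsf I\le I\le C\,\mathsf I$, and $\int_0^\infty t|j^{(i)}(t)|dt<\infty$ for all $i\ge1$.
\end{lem}

\begin{proof}
We use two facts from \cite[Theorems 6.10 and 7.3]{SSV}.
\begin{enumerate}
\item[-] A positive function $\psi$ on $(0,\infty)$ with $\psi(\infty)\in(0,\infty)$ is a Stieltjes function if and only if $\psi(z)=\psi(\infty)\exp\int_0^\infty\frac{\vartheta(r)}{z+r}dr$ for some $0\le\vartheta\le1$.
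\item[-] The reciprocal of a nonzero Stieltjes function is a complete Bernstein function.
\end{enumerate}
We have $S(\omega)=\psi(\omega^2)$, where $\psi(z)=2\gamma+\int\frac{2u}{u^2+z}\rho(du)$ is a Stieltjes function. Taking Fourier transforms, we see that the function $l$ in \eqref{defk} is $l(t)=\int_0^\infty\vartheta(u^2)e^{-u|t|}du$. Hence
$$1-\int_0^\infty e^{-zt}k(t)dt=\exp\Big(-\int_0^\infty\frac{\vartheta(u^2)}{z+u}du\Big).$$
This is a complete Bernstein function which tends to $1$ at infinity. It follows that $k$ is its L\'evy density, and so $k$ is completely monotone. Letting $z\to0$ gives $w_\infty=\sigma/\sqrt{S(0)}>0$.

Next, $g=\sum_{i\ge1}k^{*i}$ and $K(t)=\sigma^2\big(g(t)+\int_0^\infty g(t+s)g(s)ds\big)$. Hence $K\ge\sigma^2k$, which gives $I\le C\,\mathsf I$. Conversely, $s\mapsto\min(s,t)$ is nondecreasing and subadditive. Therefore
$$\int_0^\infty\min(s,t)k^{*i}(s)ds\le i(1-w_\infty)^{i-1}I(t),$$
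and summing over $i$ gives $\mathsf I\le CI$.

For the last claim, let $f_1,f_2\in\mathcal A^0$ be completely monotone. Then $tf_1(t)$ is bounded, and $tf_1^{(i)}(t)$ is integrable for $i\ge1$. The same holds for $f_2$. The identity
$$(f_1*f_2)'(t)=\int_0^{t/2}\big[f_1'(t-s)f_2(s)+f_2'(t-s)f_1(s)\big]ds+f_1(t/2)f_2(t/2)$$
shows that $t(f_1*f_2)'(t)$ is integrable. Since $(f_1*f_2)''=f_1(0)f_2'+(f_1'*f_2)'$ and $-f_1'$ is completely monotone, the same is true for all higher derivatives. We apply this to $j=k'+\gamma k-K+k*K$.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}
Since $b$ is constant and $x_0=\dot x_0=0$, Equation \eqref{n2} becomes
\begin{equation}\label{free}
\ddot x=(k(0)-\gamma)\dot x+j(0)x+j'*x+h+\sigma\dot W,
\end{equation}
with $h=\pi+bw$ and $w=w_\infty+\bar k\in(0,1]$. For a deterministic forcing $h$, let $p(h,T)$ be the probability that the solution of \eqref{free} satisfies $\tau>T$. Then $\P(\tau>T)=\E\,p(\pi+bw,T)$.

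Equation \eqref{free} has the form \eqref{E} with $m(r,x)=j'(r)x$. By Lemma \ref{cm}, it satisfies \eqref{mom} with $\varpi=1$. The results of Section \ref{s3} thus provide $\Lambda_0>0$ such that
\begin{equation}\label{p0}
\log p(0,T)=-\Lambda_0T+O(1).
\end{equation}

\textbf{Step 1: a pathwise comparison.} Let $T\ge2$ and $u=\chi_{T-2}h$. This function equals $h$ on $[0,T-1]$ and vanishes after $T$. We have $j(0)x+j'*x=(j*x)'$. The functional of Lemma \ref{gir} is therefore
$$\sigma^2\Phi_T(u)=\int_0^T\big[u''x+(k(0)-\gamma)u'x+u'\,(j*x)\big]dt.$$
It involves only the derivatives of $u$. Since $j$ is integrable, on $\{\tau>T\}$ we get
$$|\Phi_T(u)|\le CN(h),\qquad\text{where }N(h)=\sup|h|+\|h'\|_{L^1}+\|h''\|_{L^1}.$$
We apply the density formula twice. Comparing the forcings $u$ and $0$ gives
$$p(h,T-1)\ge p(u,T)\ge p(0,T)\exp\Big[-CN(h)-\frac{1}{2\sigma^2}\int_0^Th^2\Big].$$
The forcing $h-u$ vanishes on $[0,T-1]$, and $uh-u^2/2\ge\frac12h^2\mathbf 1_{[0,T-1]}$. Comparing $h-u$ and $h$ thus gives
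$$p(0,T-1)\ge p(h-u,T)\ge p(h,T)\exp\Big[-CN(h)+\frac{1}{2\sigma^2}\int_0^{T-1}h^2\Big].$$

\textbf{Step 2: averaging over $\pi$.} By the first inequality in \eqref{pi} and complete monotonicity, $\E|\pi^{(i)}(t)|^2\le C|k^{(i)}(t)k^{(i-1)}(t)|$ for $i\ge1$. Hence $\pi'$ and $\pi''$ have $L^1$ norms with finite mean. As $\pi(t)\to0$, we get $\E N(\pi)<\infty$. By Fernique's theorem, $N(\pi)$ has all exponential moments. We also have $N(w)<\infty$ and
$$\E\int_0^\infty\pi^2\le C\int_0^\infty tk(t)^2dt<\infty.$$
The variable $\int_0^Tw\pi$ is centered Gaussian, with variance at most
$$C\int_0^\infty\big(\bar k(r)-\bar k(r+T)\big)^2dr=o(I(T)).$$
The last equality holds because $\int_0^\infty(\bar k(r)-\bar k(r+T))dr=I(T)\to\infty$ and $\bar k(r)\to0$.

We now take $h=\pi+bw$ in Step 1. For the lower bound on $\P(\tau>T)$, we use Jensen's inequality. For the upper bound, we use $h^2\ge b^2w^2+2bw\pi$ and the Cauchy--Schwarz inequality. With \eqref{p0}, we obtain
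$$\log\P(\tau>T)=-\Lambda_0T-\frac{b^2}{2\sigma^2}\int_0^Tw^2+o(I(T)).$$
Finally, $\int_0^Tw^2=w_\infty^2T+2w_\infty I(T)+o(I(T))$. Therefore
$$\log\P(\tau>T)=-\Big(\Lambda_0+\frac{b^2}{2S(0)}\Big)T-\Big(\frac{b^2w_\infty}{\sigma^2}+o(1)\Big)I(T).$$
Since $I$ and $\mathsf I$ are comparable by Lemma \ref{cm}, the theorem follows. \qed

\subsection{Proof of Theorem \ref{th4}}
Here $S(\omega)=2\gamma+\int\frac{2u}{u^2+\omega^2}\rho(du)$. It is at least $c/(1+\omega^2)$, and it tends to infinity as $\omega\to0$.

Let $\phi\in\mathcal C_c^\infty(\R)$ be equal to $1$ on $[0,1]$. Up to time $t$, adding $\mathsf f$ to $b$ amounts to adding $\mathsf f\phi(\cdot/t)$ to $\xi$. The squared Cameron--Martin norm of this shift is
$$N_t^2=\frac{|\mathsf f|^2\,t}{2\pi}\int_\R\frac{|\hat\phi(\omega)|^2}{S(\omega/t)}d\omega.$$
It is $o(t)$, by dominated convergence.

Let $Z_{\mathsf f}(t)$ be the probability of $\{\tau>t\}$ for the force $b+\mathsf f$. By the Cameron--Martin formula and H\"older's inequality, for all $q>1$,
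$$Z_{\mathsf f}(t)\le Z_0(t)^{1/q}\exp\Big(\frac{N_t^2}{2(q-1)}\Big).$$
The same inequality holds with $Z_{\mathsf f}$ and $Z_0$ exchanged. We take logarithms, divide by $t$, and let $t\to\infty$ and then $q\to1$. This proves the theorem. \qed

\end{document}
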